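\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{condition}[lemma]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bR}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ls}{l_{\rm s}}
\newcommand{\us}{u_{\rm s}}
\newcommand{\lmax}{l_{\max}}
\newcommand{\en}{{\rm en}}
\newcommand{\ex}{{\rm ex}}
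\newcommand{\fs}{\mathfrak f_{\rm sn}}
\newcommand{\der}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stability of accelerating transonic Euler--Poisson flows]{Structural stability of all accelerating transonic flows of the steady Euler--Poisson system in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every one-dimensional accelerating smooth transonic solution of the steady Euler--Poisson system with constant ion density is structurally stable in a flat nozzle. The theorem of Bae, Duan and Xie gives this in two dimensions when the momentum density is small or large and the Mach number stays close to $1$. We remove both assumptions, and we also treat three-dimensional rectangular nozzles with general small vorticity, entropy and Bernoulli perturbations. The solutions are classical across their sonic interfaces. The main step is to show that the linearized problem has no kernel, for any transverse wave number and any nozzle length along which the flow accelerates. It combines two sign-preserving systems in the subsonic region with two monotone quadratic forms in the supersonic region.
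\end{abstract}

\keywords{accelerating flow, Euler--Poisson system, Keldysh degeneracy, sonic interface, symmetric positive system}
\subjclass[2020]{35M32, 35Q35, 76H05, 76N10}
\maketitle
\tableofcontents

\section{Introduction and main theorems}

\subsection{Introduction}
A steady flow of electrons through ions of given density $\rho_I$ is governed by the Euler--Poisson system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\Div(\rho\bu)=0,\\
&\Div(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
&\Div(\rho\mathscr B\bu)=\rho\bu\cdot\nabla\Phi,\\
&\Delta\Phi=\rho-\rho_I .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$, the entropy function $S>0$ and the electric potential $\Phi$. For a fixed exponent $\gamma>1$, the pressure, the sound speed, the Bernoulli function and the pseudo-Bernoulli function are given by
\[
p=S\rho^\gamma,\qquad c^2=\gamma S\rho^{\gamma-1},\qquad
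\mathscr B=\frac{|\bu|^2}2+\frac{c^2}{\gamma-1},\qquad \cK=\mathscr B-\Phi .
\]
The flow is subsonic, sonic or supersonic according as the Mach number $M=|\bu|/c$ is less than, equal to or greater than $1$.

Subsonic solutions of \eqref{EP} in nozzles are studied in \cite{BDX14,BDX16}, and supersonic ones in \cite{BP}. The electric field also permits one-dimensional flows that pass continuously from subsonic to supersonic speed \cite{LX}. Bae, Duan and Xie \cite{BDX23} proved that these accelerating flows persist under two-dimensional perturbations of the boundary data, under two hypotheses:
\begin{itemize}
\item[(H1)] the momentum density $J$ is sufficiently small or sufficiently large;
\item[(H2)] the Mach number is sufficiently close to $1$ in the whole nozzle.
\end{itemize}
Their linearized problem couples an equation of Keldysh type to an elliptic equation, and (H1)--(H2) serve to absorb the coupling terms in an $H^1$ estimate. Their later paper \cite{BDX25} develops the linear theory in $H^m$, $m\ge4$, extending that of Kuz'min \cite{Ku}. It is again two-dimensional and rests on an a priori $H^1$ estimate for the coupled system. Transonic spiral solutions of \eqref{EP} with symmetry are constructed in \cite{WYZ}.

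For the Euler equations, smooth transonic nozzle flows are constructed in \cite{WaX,WX1}. In three dimensions, Weng and Xin \cite{WX2} obtained irrotational and Beltrami flows driven by a given force. They left general rotational flows open because of a possible loss of derivatives. Weng and Yang \cite{WY} recently constructed three-dimensional rotational spiral flows by treating the Euler equations as a symmetric positive system in the sense of Friedrichs \cite{Fr}. Their sonic surface is noncharacteristic, so that all normal derivatives can be read off from the equations. In a nozzle the background sonic surface is characteristic.

This paper removes (H1) and (H2), and it covers rotational flows in three dimensions. We first recall the one-dimensional flows. Fix $J>0$, $S_0>0$ and $\zeta>1$, and put
\[
\us=(\gamma S_0J^{\gamma-1})^{\frac1{\gamma+1}},\qquad \bar\rho_I=\frac{J}{\zeta\us},\qquad
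H(u)=J\int_{\us}^u\Big(1-\frac{\us^{\gamma+1}}{t^{\gamma+1}}\Big)\Big(1-\frac t{\zeta\us}\Big)dt .
\]
The parameter $\zeta$ is called $\zeta_0$ in \cite{BDX23}.

\begin{lemma}[{\cite[Lemma 1.1]{BDX23}}]\label{lem:1d}
For each $u_0\in(0,\us)$ there are $0<\ls<\lmax<\infty$ and smooth functions $\bar u,\bar E$ on $[0,\lmax)$ such that
\[
(\bar u^{\gamma+1}-\us^{\gamma+1})\bar u'=\bar E\bar u^\gamma,\qquad
\bar E'=\frac J{\bar u}-\bar\rho_I,\qquad \bar E^2=2H(\bar u).
\]
Moreover $\bar u(0)=u_0$, $\bar u(\ls)=\us$, $\bar u'>0$, and $\bar u'(x_1)\to0$ as $x_1\to\lmax$.
\end{lemma}

Thus $[0,\lmax)$ is the maximal interval on which the flow accelerates. Since $H$ has a nondegenerate double zero at $\us$, $\bar u'$ is a real analytic function of $\bar u$. Hence $\bar u$ is real analytic.

\subsection{Main theorems}
Let $n\in\{2,3\}$, $x=(x_1,x')\in\R^n$ and $\Sigma=\prod_{a=2}^n(-\ell_a,\ell_a)$ with $\ell_a>0$. The index $a$ always runs from $2$ to $n$. The nozzle is $\Omega_L=(0,L)\times\Sigma$. Its entrance $\Gamma_0$ and exit $\Gamma_L$ lie in $\{x_1=0\}$ and $\{x_1=L\}$, and its wall is $\Gamma_w=(0,L)\times\der\Sigma$.

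\begin{definition}[Background solutions]
The background solution determined by $(\gamma,\zeta,J,S_0,u_0)$ is $(\bar\rho,\bar\bu,S_0,\bar\Phi)$, where
\[
\bar\rho=\frac J{\bar u},\qquad \bar\bu=\bar u\,\mathbf e_1,\qquad
\bar\Phi=\frac{\bar u^2}2+\frac{\gamma S_0\bar\rho^{\gamma-1}}{\gamma-1}.
\]
It solves \eqref{EP} with $\rho_I=\bar\rho_I$, and it has $\bar\Phi'=\bar E$ and $\cK=0$.
\end{definition}

\begin{problem}\label{prob:1}
Given $\rho_I$ in $\Omega_L$ and $(\mathbf w_\en,\cK_\en,S_\en,E_\en,\Phi_\ex)$ on $\Sigma$, solve \eqref{EP} in $\Omega_L$ with
\begin{gather}
\begin{gathered}
(u_2,\dots,u_n)=\mathbf w_\en,\quad \cK=\cK_\en,\quad S=S_\en,\quad \der_1\Phi=E_\en\quad\text{on }\Gamma_0,\\
\Phi=\Phi_\ex\quad\text{on }\Gamma_L,
\end{gathered}\label{BC}\\
\bu\cdot\mathbf n=0,\quad\der_{\mathbf n}\Phi=0\quad\text{on }\Gamma_w.\label{wall}
\end{gather}
\end{problem}

Extend the data by reflection across the walls $x_a=\pm\ell_a$: oddly for the component of $\mathbf w_\en$ normal to the wall, and evenly for everything else. In the variable $x'$, the extended data are functions on the torus $\T=\prod_a\R/4\ell_a\mathbb Z$. Fix an integer $s\ge3$.

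\begin{condition}\label{cond}
For the extended data, the following quantity is finite:
\begin{align*}
\cP:={}&\|(\mathbf w_\en,\cK_\en,S_\en-S_0)\|_{H^s(\T)}+\|E_\en-\bar E(0)\|_{H^{s-1/2}(\T)}\\
&+\|\Phi_\ex-\bar\Phi(L)\|_{H^{s+1/2}(\T)}+\|\rho_I-\bar\rho_I\|_{H^{s-1}((0,L)\times\T)} .
\end{align*}
\end{condition}

For smooth data this is the usual compatibility condition at the walls. It holds if, up to order $s$, the odd normal derivatives of the evenly reflected data and the even normal derivatives of the oddly reflected data vanish there.

\begin{theorem}\label{thm:1}
Let $n\in\{2,3\}$ and $s\ge3$, and let
\[
\gamma>1,\quad\zeta>1,\quad S_0>0,\quad J>0,\quad 0<u_0<\us,\quad \ls<L<\lmax
\]
be arbitrary. There are positive constants $\bar\varepsilon,\delta_0,C$, depending only on these parameters and on $\Sigma$, such that the following holds whenever Condition \ref{cond} is satisfied with $\cP\le\bar\varepsilon$.
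\begin{itemize}
\item[(i)] Problem \ref{prob:1} has a solution with
\begin{equation}\label{main-est}
\|(\rho-\bar\rho,\bu-\bar\bu,S-S_0)\|_{H^s(\Omega_L)}+\|\Phi-\bar\Phi\|_{H^{s+1}(\Omega_L)}\le C\cP .
\end{equation}
In particular $\rho,\bu,S\in C^1(\overline{\Omega_L})$ and $\Phi\in C^2(\overline{\Omega_L})$.
\item[(ii)] It is the only solution with $\Phi\in H^2(\Omega_L)$ and
\[
\|(\rho-\bar\rho,\bu-\bar\bu,S-S_0,\Phi-\bar\Phi)\|_{W^{1,\infty}(\Omega_L)}\le\delta_0 .
\]
\item[(iii)] There is a function $\fs:\overline\Sigma\to(0,L)$ such that $M-1$ has the sign of $x_1-\fs(x')$, and $\|\fs-\ls\|_{C^{s-2}(\overline\Sigma)}\le C\cP$.
\end{itemize}
\end{theorem}

\begin{remark}
Take $n=2$, $s=4$, $\cK_\en=0$, $\Phi_\ex=\bar\Phi(L)$ and $\rho_I=\bar\rho_I$. Then $\cK\equiv0$, Problem \ref{prob:1} is the problem of \cite{BDX23}, and the data admitted there satisfy Condition \ref{cond}. So Theorem \ref{thm:1} gives the conclusion of \cite[Theorem 1]{BDX23} without (H1) and (H2), and with one more derivative on $\rho$ and $\bu$. The entrance Mach number may be arbitrarily small, and for large $\zeta$ the exit Mach number may be arbitrarily large. We do not treat decelerating flows or curved cross-sections.
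\end{remark}

\begin{remark}
We do not look for a coercive estimate for the coupled system. For given $\Phi$ the fluid equations are solved as a symmetric positive system. This step is close to \cite{WY}, where the Bernoulli and entropy equations also supply the positivity that the velocity equations lack. At the sonic surface we use that differentiation in $x_1$ improves the positivity, which is the mechanism behind \cite{Ku,BDX23}. The Poisson coupling is then compact, though not small, and the question is whether the linearized problem has a kernel. The principal new result, Proposition \ref{prop:key}, says that it never has one.
\end{remark}

Theorem \ref{thm:1} follows from its periodic version. From now on $\Omega=(0,L)\times\T$, and $\Gamma_0,\Gamma_L$ also denote the two components of $\der\Omega$.

\begin{theorem}\label{thm:2}
The statements of Theorem \ref{thm:1} hold for the problem \eqref{EP}, \eqref{BC} in $\Omega$, with $(\Omega,\T)$ in place of $(\Omega_L,\Sigma)$, for all periodic data with $\cP\le\bar\varepsilon$.
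\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Theorem \ref{thm:2} to the extended data. The reflection $x_a\mapsto2\ell_a-x_a$, $u_a\mapsto-u_a$ preserves the equations and the data. By uniqueness it preserves the solution. Its fixed points in $\T$ are $x_a=\pm\ell_a$, so \eqref{wall} holds. This gives (i) and (iii).

A solution as in (ii) satisfies \eqref{wall}. Hence its extension by reflection is Lipschitz in $\Omega$, has $\Phi\in H^2(\Omega)$, and solves the periodic problem. So (ii) follows from Theorem \ref{thm:2} as well.
\end{proof}

Section \ref{sec:prep} symmetrizes the equations. Section \ref{sec:key} excludes a kernel, Section \ref{sec:lin} solves the linear problem, and Section \ref{sec:nl} proves Theorem \ref{thm:2}.

\section{Preparations for the proof of Theorem \ref{thm:2}}\label{sec:prep}

\subsection{Normalization and bounds for the background solution}
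Let $\rho_{\rm s}=J/\us$. Measure $\bu$, $\rho$, $\Phi$, $S$ and $x$ in the units $\us$, $\rho_{\rm s}$, $\us^2$, $\us^2\rho_{\rm s}^{1-\gamma}$ and $\us\rho_{\rm s}^{-1/2}$, respectively. This preserves \eqref{EP}. It changes the periods of $\T$, but these are arbitrary. So we may assume
\[
J=\us=\gamma S_0=1,\qquad\bar\rho_I=1/\zeta .
\]
We write $u=\bar u$ and $E=\bar E$; the unknown velocity is always $\bu=(u_1,\dots,u_n)$. Put
\[
\theta=u^{\gamma+1},\qquad \sigma=u'/u>0,\qquad\beta=E/u^2 .
\]
Then $\theta$ is the square of the background Mach number, and
\begin{equation}\label{bg}
\begin{gathered}
\beta=\sigma(1-\theta^{-1}),\qquad E'=\frac1u-\frac1\zeta,\\
\frac{E^2}2=H(u)=\int_1^u(1-t^{-\gamma-1})\Big(1-\frac t\zeta\Big)dt .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:bg}
\begin{itemize}
\item[(a)] On $[0,\ls]$ we have $(uu')^2\le\frac1{\gamma+1}<\frac12$.
\item[(b)] On $[\ls,\lmax)$ we have $\sigma^2u^3\le2-\frac u\zeta$ and $2\sigma\beta u^3\le\frac{4u}{u+1}-\frac{2u}\zeta$.
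\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume $u\ne1$. By \eqref{bg}, $(uu')^2=2H/(1-\theta^{-1})^2$. For $u<1$,
\[
H\le\int_u^1(t^{-\gamma-1}-1)\,t^{-\gamma-2}dt=\frac{(\theta^{-1}-1)^2}{2(\gamma+1)},
\]
which gives (a).

For $u>1$ let $\omega=1-\frac{u+1}{2\zeta}$ be the mean of $1-t/\zeta$ over $[1,u]$. One factor in the integrand of $H$ increases and the other decreases. Chebyshev's integral inequality therefore gives $0<H\le\omega\int_1^u(1-t^{-\gamma-1})dt$. Hence $\omega>0$ and $H\le\omega(u-1)(1-\theta^{-1})$, so that
\[
\sigma^2u^3(1-\theta^{-1})=\sigma\beta u^3=\frac{2H}{u(1-\theta^{-1})}\le2\omega(1-u^{-1}).
\]
Now (b) follows from $1-u^{-1}\le1-\theta^{-1}$ and $1-u^{-1}\le\frac u{u+1}$.
\end{proof}

\subsection{A symmetric form of the equations}
We use $U=(\bu,\cK,S)$ and $\Phi$ as unknowns, so that
\[
\rho=\Big(\frac{\gamma-1}{\gamma S}\big(\cK+\Phi-\tfrac12|\bu|^2\big)\Big)^{\frac1{\gamma-1}} .
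\]
Let $T=\rho^{\gamma-1}/(\gamma-1)$. For $W=(\bv,\kappa,\tau)\in\R^{n+2}$ put $\pi(W)=\kappa-T\tau-\bu\cdot\bv$. Then $\der_ip/\rho=\pi(\der_iU)+\der_i\Phi$. Define
\[
\bR=\bu\cdot\nabla\bu+\frac{\nabla p}\rho-\nabla\Phi,\qquad
\cC=\Div\bu+\frac{\bu\cdot\nabla p}{\rho c^2}=\frac{\Div(\rho\bu)}\rho+\frac{\bu\cdot\nabla S}{\gamma S}.
\]
We have the identities
\begin{equation}\label{crocco}
\begin{gathered}
R_j=\sum_iu_i(\der_iu_j-\der_ju_i)+\der_j\cK-T\der_jS,\\
\bu\cdot\bR=\bu\cdot\nabla\cK-T\,\bu\cdot\nabla S .
\end{gathered}
\end{equation}
So, for Lipschitz functions with $\rho,S>0$, the first three equations of \eqref{EP} say that $\bR$, $\cC$, $\bu\cdot\nabla\cK$ and $\bu\cdot\nabla S$ all vanish. With $\Lambda=\Lambda_0ue^{-x_1}$ and any constant $\Lambda_0>0$, they are equivalent to
\begin{equation}\label{N}
\mathcal N:=u^{-2}\big(\bR-\cC\bu,\ \ \cC+\Lambda\,\bu\cdot\nabla\cK,\ \ -T\cC+\Lambda\,\bu\cdot\nabla S\big)=0 .
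\end{equation}
Indeed, \eqref{N} and \eqref{crocco} give $\big(|\bu|^2+(1+T^2)/\Lambda\big)\cC=0$. Hence $\cC=0$, and the other equations follow.

For $\hat W=(\hat\bv,\hat\kappa,\hat\tau)$ we have
\[
u^2\,\hat W\cdot\mathcal N=\hat\bv\cdot\bR+\pi(\hat W)\,\cC+\Lambda(\hat\kappa\,\bu\cdot\nabla\cK+\hat\tau\,\bu\cdot\nabla S).
\]
Since $R_j=\bu\cdot\nabla u_j+\pi(\der_jU)$, the coefficient $A^i$ of $\der_iU$ in $\mathcal N$ is the symmetric matrix given by
\begin{equation}\label{A}
\begin{split}
u^2\,\hat W\cdot A^iW={}&u_i\Big(\hat\bv\cdot\bv+\frac{\pi(\hat W)\pi(W)}{c^2}+\Lambda(\hat\kappa\kappa+\hat\tau\tau)\Big)\\
&+\hat v_i\pi(W)+\pi(\hat W)v_i .
\end{split}
\end{equation}

Now let $W=(\bv,\kappa,\tau)=U-(\bar\bu,0,S_0)$ and $\Psi=\Phi-\bar\Phi$. Write $W^\flat=(v_2,\dots,v_n,\kappa,\tau)$ for $W$ without its first component. Expanding the undifferentiated terms about the background solution turns \eqref{EP}, \eqref{BC} into
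\begin{equation}\label{NL}
\left\{\begin{aligned}
&\textstyle\sum_iA^i(x_1,W,\Psi)\der_iW+\bar BW+\cD\Psi=F(x_1,W,\Psi,\nabla\Psi),\\
&\Delta\Psi-c_0\Psi-\mathbf c_1\cdot W=F_0(x_1,W,\Psi)+\bar\rho_I-\rho_I,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{LBC}
W^\flat=g,\quad\der_1\Psi=g_0\quad\text{on }\Gamma_0,\qquad\Psi=g_L\quad\text{on }\Gamma_L,
\end{equation}
where $g=(\mathbf w_\en,\cK_\en,S_\en-S_0)$, $g_0=E_\en-E(0)$ and $g_L=\Phi_\ex-\bar\Phi(L)$.

Here $\cD$ is a linear first order operator. Its coefficients, as well as $\bar B$, $c_0$ and $\mathbf c_1$, are smooth functions of $x_1$. The functions $F,F_0$ are smooth and vanish to second order at $(W,\Psi,\nabla\Psi)=0$. We have
\begin{equation}\label{c0}
c_0=\theta/u^3>0,\qquad\mathbf c_1\cdot(\bv,0,0)=-c_0uv_1 .
\end{equation}
Put $\bar A^i=A^i(x_1,0,0)$. For any symmetric matrix fields $A=(A^1,\dots,A^n)$, let
\[
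\cL_A=\sum_iA^i\der_i+\bar B .
\]
Thus $\cL_{\bar A}W+\cD\Psi$ is the linearization of $\mathcal N$. When $\cK$ and $S$ are constant, $\cC=\Div(\rho\bu)/\rho$. By \eqref{crocco}, for $W=(\bv,0,0)$ the first $n$ components of the linearization are therefore
\begin{equation}\label{rows}
-\der_1\Big(\frac{(1-\theta)uv_1+\theta\Psi}{u^2}\Big)-\frac1u\sum_a\der_av_a,\qquad\frac1u(\der_1v_a-\der_av_1).
\end{equation}

\begin{lemma}\label{lem:pos}
One can fix $\Lambda_0$ so that the following hold.
\begin{itemize}
\item[(a)] $\bar Q:=\bar B+\bar B^{\sf T}-\der_1\bar A^1$ is positive definite on $[0,L]$.
\item[(b)] For $x_1>\ls$, $\bar A^1$ is positive definite. For $x_1<\ls$, it has $n+1$ positive eigenvalues and one negative eigenvalue, and $\bar A^1_{11}<0$.
\item[(c)] At $x_1=\ls$, $\ker\bar A^1=\{W^\flat=0\}$ and $\der_1\bar A^1_{11}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rows}, the upper left $n\times n$ blocks of $\bar A^1$ and $\bar B$ are $u^{-1}\diag(\theta-1,I_{n-1})$ and $\diag\big(((\theta-1)/u)',0\big)$. Also $((\theta-1)/u)'=\sigma(1+\gamma\theta)/u$. So the corresponding block of $\bar Q$ is $\frac\sigma u\diag(1+\gamma\theta,I_{n-1})>0$. The constant $\Lambda_0$ does not enter $\bar B$, and it enters $\bar Q$ only through the term $\Lambda_0e^{-x_1}\diag(0,I_2)$. A large $\Lambda_0$ gives (a).

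By \eqref{A}, with $\pi=\pi(W)$ evaluated at the background,
\[
u\,W\cdot\bar A^1W=\Big(v_1+\frac\pi u\Big)^2+\frac{\theta-1}{u^2}\pi^2+\sum_av_a^2+\Lambda(\kappa^2+\tau^2).
\]
This form is positive definite on $\{v_1=0\}$ for every $\theta$, and on $\R^{n+2}$ for $\theta>1$. For $\theta=1$ it is nonnegative and vanishes exactly when $W^\flat=0$. Together with $\bar A^1_{11}=(\theta-1)/u$, this proves (b) and (c).
\end{proof}

\section{The key proposition}\label{sec:key}

\subsection{Preliminaries}
In this section $x$ stands for $x_1\in[0,L]$, where $\ls<L<\lmax$, and $k\ge0$ is any real number. For real functions $\psi,\Psi\in C^2([0,L])$ put
\[
\eta=u\psi',\qquad e=\Psi',\qquad z=\Psi-\eta,\qquad m=\frac{(1-\theta)\eta+\theta\Psi}{u^2}.
\]
Note that
\begin{equation}\label{mz}
u^2m=\eta+\theta z=\Psi+(\theta-1)z .
\end{equation}

\begin{definition}
The pair $(\psi,\Psi)$ is a \emph{mode} if
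\begin{equation}\label{mode}
m'=\frac{k^2\psi}u,\qquad e'=k^2\Psi+\frac{\theta z}{u^3}\qquad\text{on }[0,L].
\end{equation}
\end{definition}

These are the linearized continuity and Poisson equations at transverse wave number $k$. The functions $\psi$ and $m$ are the perturbations of the velocity potential and of the axial mass flux.

\begin{proposition}\label{prop:key}
A mode with $\psi(0)=\Psi'(0)=\Psi(L)=0$ vanishes identically.
\end{proposition}

We shall show that a nontrivial mode with $\psi(0)=e(0)=0$ has $\Psi\ne0$ everywhere. First we describe how modes cross the sonic point.

\begin{lemma}\label{lem:frob}
There is exactly one mode with prescribed values of $(\psi,\Psi,e)$ at $\ls$.
\end{lemma}

\begin{proof}
Away from $\ls$ we have
\[
\psi'=\frac{u^2m-\theta\Psi}{u(1-\theta)},\qquad z=\frac{\Psi-u^2m}{1-\theta}.
\]
So \eqref{mode} is a system $(x-\ls)Y'=\mathbb M(x)Y$ for $Y=(\psi,m,\Psi,e)$, with $\mathbb M$ analytic. The matrix $\mathbb M_0=\mathbb M(\ls)$ is given by
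\[
\mathbb M_0Y=\frac{\Psi-m}{\theta'(\ls)}(1,0,0,-1),
\]
so $\mathbb M_0^2=0$. By the theory of regular singular points \cite[Chapter 4]{CL}, on either side of $\ls$ the system has the fundamental matrix $\Pi(x)(I+\mathbb M_0\log|x-\ls|)$, where $\Pi$ is analytic near $\ls$ and $\Pi(\ls)=I$. The solutions that are continuous at $\ls$ are therefore the functions $\Pi(x)Y_*$ with $Y_*\in\ker\mathbb M_0=\{m=\Psi\}$. They are analytic and extend uniquely to $[0,L]$.
\end{proof}

\subsection{The subsonic region}
Put $d=e-k^2u\psi$.

\begin{lemma}\label{lem:sub}
Let $(\psi,\Psi)$ be a nontrivial mode with $\psi(0)=e(0)=0$. After multiplication by $-1$ if necessary, it satisfies
\[
\Psi>0,\qquad\psi\ge0,\qquad e\ge0,\qquad d\le\sqrt2\,\Psi\qquad\text{at }x=\ls .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let
\[
q=\Psi-u^2m=(1-\theta)z,\qquad P=m-u^{\gamma-1}\Psi=(1-\theta)\eta/u^2 .
\]
Both vanish at $\ls$. On $[0,\ls)$ the system \eqref{mode} can be written in two ways:
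\begin{equation}\label{coop1}
\begin{aligned}
q'&=d-2uu'm,&\quad d'&=\Big(k^2+\frac\theta{u^3}\Big)\frac q{1-\theta}-k^2u'\psi,\\
m'&=\frac{k^2\psi}u,&\psi'&=um-\frac{\theta q}{u(1-\theta)},
\end{aligned}
\end{equation}
and
\begin{equation}\label{coop2}
\begin{aligned}
P'&=\frac{k^2\psi}u-u^{\gamma-1}\big(e+(\gamma-1)\sigma\Psi\big),&\quad\psi'&=\frac{uP}{1-\theta},\\
e'&=\Big(k^2+\frac\theta{u^3}\Big)\Psi-\frac{\theta P}{u(1-\theta)},&\Psi'&=e .
\end{aligned}
\end{equation}
Thus each of the vectors $(-q,-d,m,\psi)$ and $(-P,-\psi,e,\Psi)$ solves a linear system whose matrix has nonnegative entries. If all components of such a vector are nonnegative at some $x_0<\ls$, they are nondecreasing on $[x_0,\ls)$.

It follows that neither of the following can occur at a point of $[0,\ls)$:
\begin{itemize}
\item[(A)] $q\le0$, $d\le0$, $\psi\ge0$ and $m>0$;
\item[(B)] $P\le0$, $\psi\le0$, $e\ge0$ and $\Psi>0$.
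\end{itemize}
Indeed, (A) would force $q'<0$ from that point on, hence $q(\ls)<0$. In the same way (B) would force $P(\ls)<0$.

\textbf{Step 2.} At $x=0$ we have $\psi=e=d=0$. Also $(m,\Psi)(0)\neq0$, since otherwise the mode vanishes on $[0,\ls]$, and then everywhere by Lemma \ref{lem:frob}. If $m(0)=0$, we could arrange $\Psi(0)>0$, and (B) would hold at $0$. So we may assume $m(0)>0$.

As (A) fails, $q(0)>0$, and hence $\Psi(0)>0$. As (B) fails, $P(0)>0$. Therefore $\psi'(0)>0$ and $e'(0)>0$.

Suppose that $\psi e$ has a first zero $x_0\in(0,\ls)$. Then $\Psi(x_0)>0$ and $m(x_0)>0$. If $\psi(x_0)=0$, then $\psi'(x_0)\le0$, so (B) holds at $x_0$. If $e(x_0)=0$, then $e'(x_0)\le0$, so $z(x_0)\le0$ by \eqref{mode}; since also $d(x_0)\le0$, (A) holds at $x_0$. Both are impossible. Thus $\psi,e>0$ on $(0,\ls)$, and $\Psi,m$ are positive and nondecreasing on $[0,\ls]$.

\textbf{Step 3.} Let $x_*=\sup\{x<\ls:q(x)>0\}\in(0,\ls]$. Then $q(x_*)=0$, $q'(x_*)\le0$, and $q\le0$ on $[x_*,\ls]$. By \eqref{coop1}, $d$ is nonincreasing on $[x_*,\ls]$. With Lemma \ref{lem:bg}(a) we get
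\[
d(\ls)\le d(x_*)\le(2uu'm)(x_*)\le\sqrt2\,m(\ls)=\sqrt2\,\Psi(\ls).\qedhere
\]
\end{proof}

\subsection{Two monotone quantities in the supersonic region}
For $x>\ls$ the modes may oscillate, so we turn to quadratic forms. We start from the flux associated with translations in $x$,
\[
\mathcal T=\frac{\theta\Psi^2-(\theta-1)\eta^2}{u^3}-\frac{k^2\psi^2}u+k^2\Psi^2-e^2,
\]
and correct it by means of the background electric field:
\[
\cF=\mathcal T+2\beta\Psi e-\frac{E'}{u^2}\Psi^2 .
\]

\begin{lemma}\label{lem:F}
Every mode satisfies $\cF'\ge\sigma k^2\psi^2/u$ on $[\ls,L]$. If $\cF>0$ and $\Psi>0$ at some $x_0\in[\ls,L]$, then $\Psi>0$ on $[x_0,L]$.
\end{lemma}

\begin{proof}
The equation for $P'$ in \eqref{coop2} holds on all of $[0,L]$. From it and \eqref{mode} we obtain
\begin{align*}
\Big(\frac{(1-\theta)\eta^2}{u^3}\Big)'&=\frac{2k^2\psi\psi'}u-\frac{2\theta\eta}{u^3}\big(e+(\gamma-1)\sigma\Psi\big)+\frac{\sigma(1+\gamma\theta)\eta^2}{u^3},\\
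\Big(\frac{\theta\Psi^2}{u^3}\Big)'&=\frac{2\theta\Psi e+(\gamma-2)\sigma\theta\Psi^2}{u^3},\qquad
(k^2\Psi^2-e^2)'=-\frac{2\theta ze}{u^3}.
\end{align*}
The terms containing $e$ cancel in the sum. Substituting $\eta=\Psi-z$ gives
\[
\mathcal T'=\frac\sigma{u^3}\big(\Psi^2-2(1+\theta)\Psi z+(1+\gamma\theta)z^2\big)+\frac{\sigma k^2\psi^2}u .
\]
By \eqref{bg},
\[
\beta\theta=\sigma(\theta-1),\qquad\beta'=\frac{E'}{u^2}-2\sigma\beta,\qquad
-\Big(\frac{E'}{u^2}\Big)'=\frac\sigma{u^3}\Big(3-\frac{2u}\zeta\Big).
\]
Therefore
\begin{align*}
\cF'={}&\frac\sigma{u^3}\Big[\Big(4-\frac{2u}\zeta-2\sigma\beta u^3\Big)\Psi^2-4\Psi z+(1+\gamma\theta)z^2\Big]\\
&+2\beta(e-\sigma\Psi)^2+2\beta k^2\Psi^2+\frac{\sigma k^2\psi^2}u .
\end{align*}
On $[\ls,L]$ we have $\beta\ge0$ and $\gamma\theta\ge u$. By Lemma \ref{lem:bg}(b), the square bracket is at least
\[
\frac4{1+u}\Psi^2-4\Psi z+(1+u)z^2\ge0 .
\]
This proves the first claim. The second follows because $\cF\le0$ at every zero of $\Psi$ in $[\ls,L]$.
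\end{proof}

Lemma \ref{lem:sub} does not give $\cF(\ls)>0$. We therefore add a nonnegative term, and use it only while certain signs persist. Put
\[
j=\psi+u^2e,\qquad h=m+k^2u\Psi,\qquad\cG=\cF+\frac{k^2j^2}u .
\]
By \eqref{mz} and \eqref{mode},
\begin{equation}\label{jh}
j'=uh+2\sigma u^2e,\qquad h'=k^2\Big(\frac ju+u'\Psi\Big).
\end{equation}

\begin{lemma}\label{lem:G}
If a mode satisfies $\Psi>0$, $j\ge0$, $h\ge0$ and $\cG>0$ at some $x_0\in[\ls,L]$, then $\Psi>0$ on $[x_0,L]$.
\end{lemma}

\begin{proof}
If $j(x_0)=0$, then $\cF(x_0)>0$ and Lemma \ref{lem:F} applies. So let $j(x_0)>0$. We may suppose that one of $\Psi,j,\cG$ has a zero in $(x_0,L]$. Let $x_*$ be the first such zero. By \eqref{jh}, $h\ge0$ on $[x_0,x_*]$.

Lemma \ref{lem:F}, \eqref{jh} and $\psi=j-u^2e$ give
\begin{equation}\label{Gprime}
\begin{split}
\cG'&\ge\frac{\sigma k^2(\psi^2-j^2)}u+2k^2j(h+2u'e)\\
&=2k^2j(h+u'e)+\sigma k^2u^3e^2 .
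\end{split}
\end{equation}
We claim that $h+u'e\ge0$ on $[x_0,x_*)$. This is clear where $e\ge0$. Where $e<0$, we have $0<j<\psi$ and $\beta\Psi e\le0$. Moreover, by \eqref{mz},
\begin{align*}
\theta\Psi^2-(\theta-1)\eta^2&=u^4m^2-\theta(\theta-1)z^2\\
&\le u^4m^2-(\theta-1)^2z^2=2u^2m\Psi-\Psi^2 .
\end{align*}
Using Lemma \ref{lem:bg}(b), we find at such a point
\begin{align*}
0<\cG&\le\frac{2h\Psi}u-e^2-\Big(2-\frac u\zeta\Big)\frac{\Psi^2}{u^3}\\
&\le\frac{2h\Psi}u-e^2-\sigma^2\Psi^2\le\frac{2\Psi}u\big(h-u'|e|\big).
\end{align*}
This proves the claim. By \eqref{Gprime}, $\cG(x_*)\ge\cG(x_0)>0$.

If $\Psi(x_*)=0$, then $e(x_*)\le0$. This gives $0\le j\le\psi$ at $x_*$, and hence $\cG(x_*)\le0$, a contradiction. So $\Psi(x_*)>0$ and $j(x_*)=0$. Then $\cF(x_*)=\cG(x_*)>0$, and Lemma \ref{lem:F} completes the proof.
\end{proof}

\subsection{Small wave numbers}
One mode needs a separate argument when $k$ is small.

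\begin{lemma}\label{lem:small}
Suppose that $3k^2+\zeta^{-1}\le2$. Then the mode with $(\psi,\Psi,e)(\ls)=(0,0,1)$ has $\Psi>0$ on $(\ls,L]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $X(x)=\int_{\ls}^x\psi/u$, so that $m=k^2X$. Differentiating \eqref{mz} at $\ls$ gives $\psi'(\ls)=1/\theta'(\ls)>0$. Hence $\Psi,\psi,X$ are positive just to the right of $\ls$. Recall that $E(\ls)=0$ and $E>0$ on $(\ls,L]$. From \eqref{bg}, \eqref{mz} and \eqref{mode},
\begin{equation}\label{wr}
E\psi'=u'(\Psi-u^{1-\gamma}m),\qquad(Ee-E'\Psi)'=k^2E\Psi+u'm .
\end{equation}
The second identity has the following consequence.
\begin{itemize}
\item[$(*)$] If $\Psi,X>0$ on $(\ls,y)$, then $Ee-E'\Psi\ge0$ and $\Psi/E$ is nondecreasing on $(\ls,y]$. In particular $\Psi(y)>0$.
\end{itemize}

\textbf{Step 2.} Suppose that $k^2\le1/\zeta$. On an interval $(\ls,y)$ where $\Psi,X>0$, \eqref{wr} gives
\[
\big(u(EX'-E'X)\big)'=\big(E\psi-(1-u/\zeta)X\big)'=u'\big(\Psi+(\zeta^{-1}-k^2u^{1-\gamma})X\big)>0 .
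\]
So $X/E$ increases, and $X(y)>0$. By $(*)$, neither $\Psi$ nor $X$ can have a first zero in $(\ls,L]$.

\textbf{Step 3.} Suppose that $k^2>1/\zeta$. The hypothesis then gives $\zeta>2$ and $k^2+\zeta^{-1}<1$. Define $u_*$ by $k^2(u_*-1)=1-u_*/\zeta$, that is, $u_*-1=(1-\zeta^{-1})/(k^2+\zeta^{-1})$. Then
\begin{equation}\label{ustar}
u_*>\tfrac32,\qquad k^2(u_*-1)>\tfrac14 .
\end{equation}
Let $x_*$ be the point where $u=u_*$ if $u(L)>u_*$, and let $x_*=L$ otherwise. On $(\ls,x_*]$ we have $0<k^2(u-1)\le uE'$.

Assume that $\Psi,\psi>0$ on $(\ls,y)$ with $y\le x_*$. There $\Psi/E$ is nondecreasing by $(*)$, and \eqref{wr} yields in turn
\[
\psi'\le u'\frac\Psi E,\qquad\psi\le(u-1)\frac\Psi E,\qquad m'\le E'\frac\Psi E,\qquad m\le\Psi,\qquad\psi'\ge0 .
\]
So $\psi(y)>0$ and $\Psi(y)>0$. It follows that on all of $(\ls,x_*]$,
\[
\Psi,\psi,e>0,\qquad m\ge0,\qquad Ee\ge E'\Psi,\qquad0\le\eta\le\frac{\theta\Psi}{\theta-1}.
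\]
If $x_*=L$, we are done.

Otherwise we estimate $\cG$ at $x_*$, where $u=u_*$ and $j,h>0$. By \eqref{ustar}, $k^2u^3>\frac{u^3}{4(u-1)}>1$, so $k^2(j^2-\psi^2)/u\ge e^2$. Furthermore
\begin{gather*}
\frac{\theta\Psi^2-(\theta-1)\eta^2}{u^3}\ge-\frac{\Psi^2}{u^3-u^{2-\gamma}}\ge-\frac{\Psi^2}{u^3-u},\\
2\beta\Psi e-\frac{E'\Psi^2}{u^2}\ge\frac{E'\Psi^2}{u^2}=\frac{k^2(u-1)}{u^3}\Psi^2 .
\end{gather*}
Together with the term $k^2\Psi^2$ in $\cG$, these bounds and \eqref{ustar} give
\[
\frac{(u^3-u)\,\cG}{\Psi^2}\ge k^2(u-1)\big(u^2+u+1-u^{-2}\big)-1>\frac14\Big(\frac{15}4+\frac59\Big)-1>0 .
\]
Now apply Lemma \ref{lem:G} at $x_*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Suppose that the mode is nontrivial, and normalize it as in Lemma \ref{lem:sub}. We show that $\Psi(L)>0$, which is a contradiction. At $\ls$ we have $\Psi>0$, $j\ge0$ and $h=(1+k^2)\Psi>0$. For any mode,
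\begin{equation}\label{Gs}
\cG=(k^2+\zeta^{-1})\Psi^2+k^2e^2+k^4\psi^2-d^2\qquad\text{at }x=\ls .
\end{equation}

\emph{Case 1: $3k^2+\zeta^{-1}>2$.} All values here are taken at $\ls$. If $d\le0$, then $|d|\le k^2\psi$, so $\cG>0$. If $d>0$, then $d\le e$ and $d^2\le2\Psi^2$, so
\[
\cG\ge\big(k^2+\zeta^{-1}-2\max\{1-k^2,0\}\big)\Psi^2>0 .
\]
Lemma \ref{lem:G} gives $\Psi(L)>0$.

\emph{Case 2: $3k^2+\zeta^{-1}\le2$.} Write $(\psi,\Psi)=(\psi_1,\Psi_1)+e(\ls)(\psi_2,\Psi_2)$, where $(\psi_2,\Psi_2)$ is the mode of Lemma \ref{lem:small}. At $\ls$ the first mode has $\psi_1\ge0$, $\Psi_1>0$ and $\Psi_1'=0$. By \eqref{Gs}, its form $\cG$ equals $(k^2+\zeta^{-1})\Psi_1^2>0$ there. So $\Psi_1(L)>0$ by Lemma \ref{lem:G}. Since $e(\ls)\ge0$ and $\Psi_2(L)>0$, again $\Psi(L)>0$. \qed

\section{Unique solvability of the linear problem}\label{sec:lin}

We write $\|\cdot\|_r$ for the norm of $H^r(\Omega)$. The positive constants $C$ and $\mu$ depend only on the background solution, $\Omega$ and $s$. Since $n\le3\le s$, we have $H^s(\Omega)\subset C^{s-2}(\overline\Omega)$ and the standard inequalities
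\begin{equation}\label{moser}
\begin{aligned}
\|bw\|_r&\le C\|b\|_s\|w\|_r&&(0\le r\le s),\\
\|\der^\alpha(bw)-b\,\der^\alpha w\|_0&\le C\|b\|_s\|w\|_{|\alpha|-1}&&(1\le|\alpha|\le s).
\end{aligned}
\end{equation}

\begin{problem}\label{prob:lin}
Given symmetric matrices $A^i\in H^s(\Omega)$, find $(W,\Psi)$ satisfying \eqref{LBC} and
\[
\cL_AW+\cD\Psi=f,\qquad\Delta\Psi-c_0\Psi-\mathbf c_1\cdot W=f_0\qquad\text{in }\Omega .
\]
\end{problem}

\begin{proposition}\label{prop:lin}
There is $\delta_2>0$ such that the following hold if $\|A-\bar A\|_s\le\delta_2$.
\begin{itemize}
\item[(a)] Problem \ref{prob:lin} has a unique solution in $H^s\times H^{s+1}$ whenever the right side below is finite, and
\begin{align*}
\|W\|_s+\|\Psi\|_{s+1}\le C\big(&\|f\|_s+\|f_0\|_{s-1}+\|g\|_{H^s(\T)}\\
&+\|g_0\|_{H^{s-1/2}(\T)}+\|g_L\|_{H^{s+1/2}(\T)}\big).
\end{align*}
\item[(b)] Every solution in $H^1\times H^2$ with $(g,g_0,g_L)=0$ satisfies
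\[
\|W\|_0+\|\Psi\|_1\le C(\|f\|_0+\|f_0\|_0).
\]
\end{itemize}
\end{proposition}

\subsection{A priori estimates for $\cL_A$}

\begin{lemma}\label{lem:apriori}
There is $\delta_1>0$ such that, if $\|A-\bar A\|_s\le\delta_1$, $\lambda\ge0$, $r\in\{0,\dots,s\}$ and $W\in H^{r+1}(\Omega)$, then
\begin{equation}\label{apriori}
\|W\|_r\le C(1+\lambda)^r\big(\|(\cL_A+\lambda)W\|_r+\|W^\flat\|_{H^r(\Gamma_0)}\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $Q=\bar B+\bar B^{\sf T}-\sum_i\der_iA^i=\bar Q+O(\delta_1)$. For $V\in H^1(\Omega)$,
\[
2\int_\Omega V\cdot\cL_AV=\int_\Omega V\cdot QV+\int_{\Gamma_L}V\cdot A^1V-\int_{\Gamma_0}V\cdot A^1V .
\]
Take $\delta_1$ so small that $Q\ge\mu I$ and that $A^1$ has the properties in Lemma \ref{lem:pos}(b) on $\Gamma_0\cup\Gamma_L$, with uniform bounds. Then $A^1>0$ on $\Gamma_L$. On $\Gamma_0$ we have $A^1_{11}\le-\mu$, so $-V\cdot A^1V\ge-C|V^\flat|^2$. This proves \eqref{apriori} for $r=0$.

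\textbf{Step 2.} Let $r\ge1$ and $f=(\cL_A+\lambda)W$. Put
\[
\mathcal R=\|f\|_r+\|W^\flat\|_{H^r(\Gamma_0)}+(1+\lambda)\|W\|_{r-1}+\delta_1\|W\|_r .
\]
Let $N_l$ be the largest of the norms $\|\der^\alpha W\|_0$ with $|\alpha|=r$ and $\alpha_1=l$, and let $N_{-1}=0$. Fix such an $\alpha$ and let $V=\der^\alpha W$. Since $\bar A$ and $\bar B$ depend only on $x_1$, the Leibniz rule and \eqref{moser} give
\begin{equation}\label{diff}
(\cL_A+\lambda)V+l(\der_1\bar A^1)V=f_\alpha,\qquad\|f_\alpha\|_0\le C(\mathcal R+N_{l-1}).
\end{equation}
For $l=0$, Step 1 yields $N_0\le C\mathcal R$.

\textbf{Step 3.} Let $l\ge1$. Apply $\der^{\alpha-\mathbf e_1}$ to the equation
\[
\bar A^1\der_1W=f-\lambda W-\bar BW-\sum_a\bar A^a\der_aW-\sum_i(A^i-\bar A^i)\der_iW .
\]
This gives
\begin{equation}\label{A1V}
\|\bar A^1V\|_0\le C(\mathcal R+N_{l-1}),
\end{equation}
which controls $V$ except near the sonic surface.

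Fix $\chi\in C_c^\infty((0,L))$ equal to $1$ near $\ls$, and let
\[
\mathbb Q_l=\chi^2(\bar Q+2l\,\der_1\bar A^1)-(\chi^2)'\bar A^1 .
\]
By Lemma \ref{lem:pos}, a unit vector $\xi$ satisfies $\bar A^1(x_1)\xi=0$ only if $x_1=\ls$ and $\xi^\flat=0$. In that case $\xi\cdot\mathbb Q_l\xi>0$. By compactness there are $C,\mu>0$ with
\begin{equation}\label{finsler}
\xi\cdot\mathbb Q_l\xi+C|\bar A^1\xi|^2\ge\mu|\xi|^2\qquad(x_1\in[0,L],\ \xi\in\R^{n+2},\ 1\le l\le s).
\end{equation}
Multiply \eqref{diff} by $2\chi^2V$ and integrate. There are no boundary terms, and $\lambda\ge0$, so
\[
\int_\Omega V\cdot\mathbb Q_lV\le C\|f_\alpha\|_0\|V\|_0+C\delta_1\|V\|_0^2 .
\]
With \eqref{A1V} and \eqref{finsler} this gives $N_l\le C(\mathcal R+N_{l-1})$.

By induction on $l$, $\|W\|_r\le C\mathcal R$. For small $\delta_1$ the last term of $\mathcal R$ is absorbed, and induction on $r$ gives \eqref{apriori}.
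\end{proof}

\subsection{Existence for $\cL_A$}
We use the following classical result. Existence in $L^2$ is due to Friedrichs \cite{Fr} and Lax--Phillips \cite{LP}; for the regularity see \cite{Ta,Ra}.

\begin{lemma}\label{lem:classical}
Let $\cL=\sum_iA^i\der_i+B$ have symmetric $A^i$ and coefficients smooth up to the boundary of a smooth bounded domain, with outer normal $\nu$. Suppose that $A_\nu=\sum_i\nu_iA^i$ is invertible on the boundary. Let $\mathscr N$ be a smooth family of subspaces on the boundary, each maximal among the subspaces on which $A_\nu$ is nonnegative. Then for each integer $r\ge1$ and all sufficiently large $\lambda$, depending on $r$, the problem
\[
(\cL+\lambda)W=f,\qquad W\in\mathscr N\ \text{on the boundary},
\]
has a solution $W\in H^r$ for every $f\in H^r$.
\end{lemma}

The lemma applies to $\Omega$. Indeed, $\overline\Omega$ is diffeomorphic to a closed annulus if $n=2$, and to the region between two nested tori if $n=3$. A change of independent variables preserves the hypotheses.

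\begin{lemma}\label{lem:exist}
Let $\|A-\bar A\|_s\le\delta_1/2$ and $r\in\{1,\dots,s\}$. For $f\in H^r(\Omega)$ and $g\in H^r(\T)$ there is a unique $W\in H^1(\Omega)$ with $\cL_AW=f$ in $\Omega$ and $W^\flat=g$ on $\Gamma_0$. It satisfies
\[
\|W\|_r\le C(\|f\|_r+\|g\|_{H^r(\T)}).
\]
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{apriori} with $r=0$.

For existence, first let $A,f,g$ be smooth, with $\|A-\bar A\|_s\le\delta_1$. Take $\mathscr N=\{W^\flat=0\}$ on $\Gamma_0$ and $\mathscr N=\R^{n+2}$ on $\Gamma_L$. On $\Gamma_0$ the matrix $A_\nu=-A^1$ is invertible, has exactly one positive eigenvalue, and is positive on $\mathscr N$. On $\Gamma_L$ it is positive definite. So Lemma \ref{lem:classical} gives solvability in $H^{s+1}$ for some $\lambda=\lambda_0>0$.

Let $\mathscr X$ be the closure of $\{W\in H^{s+1}:W^\flat|_{\Gamma_0}=0\}$ in the Banach space $\{W\in H^s:\cL_AW\in H^s\}$ with the graph norm. By \eqref{apriori}, the bounded operators $\cL_A+\lambda:\mathscr X\to H^s$ are bounded below, uniformly for $\lambda\in[0,\lambda_0]$. For $\lambda=\lambda_0$ the range is closed and contains $H^{s+1}$, so it is all of $H^s$. By the method of continuity, $\cL_A:\mathscr X\to H^s$ is onto.

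After subtracting a smooth extension of $g$, we obtain a solution $W$. It is a limit in the graph norm of $H^{s+1}$ functions with the same boundary data $g$. Hence it satisfies \eqref{apriori} with $\lambda=0$ for every $r\le s$, and the constant does not depend on $\lambda_0$.

In general, approximate $A$ in $H^s$ by smooth symmetric matrices, and $f,g$ in $H^r$ by smooth functions. The solutions are bounded in $H^r$, and a weak limit is the required solution.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}

\textbf{Step 1.} Let $\cS_Af$ be the solution in Lemma \ref{lem:exist} with $g=0$. For $W\in L^2$ let $\Psi[W]$ solve
\[
(\Delta-c_0)\Psi=\mathbf c_1\cdot W,\qquad\der_1\Psi|_{\Gamma_0}=0,\qquad\Psi|_{\Gamma_L}=0,
\]
and put $KW=\cD\Psi[W]$. Since $c_0>0$ and $\Gamma_0,\Gamma_L$ are disjoint closed manifolds, elliptic theory gives $\|\Psi[W]\|_{r+2}\le C\|W\|_r$. Therefore
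\begin{equation}\label{smooth}
\|\cS_AKW\|_{r+1}\le C\|W\|_r\qquad(0\le r\le s-1).
\end{equation}
In particular $\cS_AK$ is compact on $L^2$.

\textbf{Step 2.} We show that $I+\cS_{\bar A}K$ is injective on $L^2$. Let $W=(\bv,\kappa,\tau)$ be in its kernel, and let $\Psi=\Psi[W]$. By \eqref{smooth}, $W\in H^s$. The pair $(W,\Psi)$ solves the linearization of \eqref{N}, with zero boundary data.

Let $\dot\cC$ and $\dot\bR$ be the linearizations of $\cC$ and $\bR$, and let $\bar T$ be the background value of $T$. Linearizing \eqref{N} and \eqref{crocco} gives
\[
\dot R_1=u\dot\cC,\qquad\Lambda u\,\der_1\kappa=-\dot\cC,\qquad\Lambda u\,\der_1\tau=\bar T\dot\cC,\qquad\dot R_1=\der_1\kappa-\bar T\der_1\tau .
\]
Hence $\dot\cC=0$, and then $\kappa=\tau=0$ by the entrance conditions. So the expressions \eqref{rows} vanish. As $v_a=0$ on $\Gamma_0$, we get $\bv=\nabla\psi$ with $\psi=\int_0^{x_1}v_1$.

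Expand $\psi$ and $\Psi$ in Fourier series on $\T$. By \eqref{rows} and \eqref{c0}, the real and imaginary parts of the coefficients of $e^{i\xi'\cdot x'}$ are modes with $k=|\xi'|$. They are of class $C^2$ because $H^3(0,L)\subset C^2([0,L])$, and they satisfy $\psi(0)=\Psi'(0)=\Psi(L)=0$. By Proposition \ref{prop:key} they all vanish. Thus $W=0$.

\textbf{Step 3.} By the Fredholm alternative, $I+\cS_{\bar A}K$ is invertible on $L^2$. For $W\in L^2$ we have
\[
\cL_A(\cS_A-\cS_{\bar A})KW=\sum_i(\bar A^i-A^i)\,\der_i\cS_{\bar A}KW .
\]
By \eqref{apriori} with $r=0$ and \eqref{smooth}, $\|(\cS_A-\cS_{\bar A})KW\|_0\le C\delta_2\|W\|_0$. So for small $\delta_2\le\delta_1/2$ the operators $I+\cS_AK$ are invertible on $L^2$, with uniformly bounded inverses.

\textbf{Step 4.} Let $\Psi_*$ solve $(\Delta-c_0)\Psi_*=f_0$ with the boundary data $g_0,g_L$. A pair $(W,\Psi)\in H^1\times H^2$ solves Problem \ref{prob:lin} if and only if $\Psi=\Psi_*+\Psi[W]$ and the function $W_*=(I+\cS_AK)W$ satisfies
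\[
\cL_AW_*=f-\cD\Psi_*,\qquad W_*^\flat|_{\Gamma_0}=g .
\]
In case (a), Lemma \ref{lem:exist} determines $W_*\in H^s$, and Step 3 determines $W\in L^2$. Repeated use of \eqref{smooth} in $W=W_*-\cS_AKW$ gives $\|W\|_s\le C\|W_*\|_s$. The elliptic estimates for $\Psi_*$ and $\Psi[W]$ complete the proof of (a).

In case (b), Step 3 and \eqref{apriori} with $r=0$ give $\|W\|_0\le C\|W_*\|_0\le C(\|f\|_0+\|f_0\|_0)$. The bound for $\Psi$ follows. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:nl}

\textbf{Step 1.} For small $\delta\ge0$ let
\[
\mathcal I_\delta=\{Z=(W,\Psi):\|W\|_s+\|\Psi\|_{s+1}\le\delta\},\qquad|Z|_*=\|W\|_0+\|\Psi\|_1 .
\]
By weak compactness, $\mathcal I_\delta$ is complete for the norm $|\cdot|_*$. For $\tilde Z\in\mathcal I_\delta$, evaluate the functions $A,F,F_0$ of \eqref{NL} at $\tilde Z$. The Sobolev estimates for products and compositions give
\[
\|A(\tilde Z)-\bar A\|_s\le C\delta,\qquad\|F(\tilde Z)\|_s+\|F_0(\tilde Z)\|_s\le C\delta^2 .
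\]
Let $\mathscr J\tilde Z=(W,\Psi)$ be the solution of Problem \ref{prob:lin} with $A=A(\tilde Z)$, $f=F(\tilde Z)$, $f_0=F_0(\tilde Z)+\bar\rho_I-\rho_I$ and the given boundary data. By Proposition \ref{prop:lin}(a),
\[
\|W\|_s+\|\Psi\|_{s+1}\le C_1(\delta^2+\cP).
\]
Take $\delta=2C_1\cP$. If $\bar\varepsilon$ is small, then $\mathscr J$ maps $\mathcal I_\delta$ into itself.

\textbf{Step 2.} Let $Z_1=\mathscr J\tilde Z_1$ and $Z_2=\mathscr J\tilde Z_2=(W_2,\Psi_2)$. The difference $Z_1-Z_2$ solves Problem \ref{prob:lin} with $A=A(\tilde Z_1)$, zero boundary data, and
\begin{equation}\label{difference}
\begin{aligned}
f&=F(\tilde Z_1)-F(\tilde Z_2)+\sum_i\big(A^i(\tilde Z_2)-A^i(\tilde Z_1)\big)\der_iW_2,\\
f_0&=F_0(\tilde Z_1)-F_0(\tilde Z_2).
\end{aligned}
\end{equation}
The functions $\tilde Z_1,\tilde Z_2,Z_2$ are $O(\delta)$ in $W^{1,\infty}$. So Proposition \ref{prop:lin}(b) gives $|Z_1-Z_2|_*\le C\delta|\tilde Z_1-\tilde Z_2|_*$. For small $\bar\varepsilon$ the map $\mathscr J$ is a contraction. Its fixed point solves \eqref{NL}--\eqref{LBC}, and hence gives a solution of \eqref{EP}, \eqref{BC} that satisfies \eqref{main-est}.

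\textbf{Step 3.} Let $Z_1$ be this solution, and let $Z_2$ come from any solution as in (ii). Then $Z_1-Z_2\in H^1\times H^2$ solves Problem \ref{prob:lin} with zero boundary data and the right sides \eqref{difference}, where now $\tilde Z_1=Z_1$ and $\tilde Z_2=Z_2$. The coefficients $A(Z_1)$ lie in $H^s$, and only the $W^{1,\infty}$ norm of $Z_2$ is needed to bound \eqref{difference}. Hence
\[
|Z_1-Z_2|_*\le C(\delta+\delta_0)|Z_1-Z_2|_* .
\]
Fix $\delta_0$ small, and then $\bar\varepsilon$ so small that $Z_1$ itself lies in the class in (ii) and $C(\delta+\delta_0)<1$. Then $Z_1=Z_2$.

\textbf{Step 4.} By \eqref{main-est}, $\|M^2-\theta\|_{C^{s-2}(\overline\Omega)}\le C\cP$, where $s-2\ge1$. We have $\theta'>0$ on $[0,L]$ and $\theta(0)<1=\theta(\ls)<\theta(L)$. So for small $\bar\varepsilon$ we have $\der_1M^2\ge\mu$ in $\Omega$, $M<1$ on $\Gamma_0$ and $M>1$ on $\Gamma_L$.

By the implicit function theorem, $\{M=1\}$ is the graph of a function $\fs\in C^{s-2}(\T)$ with $|\fs-\ls|\le C\cP$, and $M-1$ has the sign of $x_1-\fs(x')$. All derivatives of $M^2$ of order at most $s-2$ that involve $x'$ are $O(\cP)$. Differentiating $M^2(\fs(x'),x')=1$ therefore gives $\|\fs-\ls\|_{C^{s-2}(\T)}\le C\cP$. \qed

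\end{document}
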